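\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\it Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}

\begin{document}

\title{A Short Proof of the Fill--Machida Theorems\\
on Realizable Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider probability measures on a finite poset $S$ that increase
stochastically with an index running over a finite poset $A$. Fill and
Machida determined, for three classes of posets $S$, exactly which $A$
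guarantee that the measures have a monotone coupling. For $A=S$ the answer
is that the cover graph must be a forest. We give short proofs of these
results in full. Two explicit counterexamples, one built from an arbitrary
cycle and one from a pair of crossing cuts, replace the original analysis
of forbidden subposets. The only result used without proof is Strassen's
theorem for two measures.

\medskip\noindent
{\em Short title.\/} A short proof for realizable monotonicity.

\medskip\noindent
{\em AMS\/} 2020 {\em subject classifications.\/}
Primary 60E15; secondary 06A06, 60J10, 05C38.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $S$ be a finite partially ordered set (poset). An {\em up-set\/} is a
subset of $S$ that contains everything above any of its elements. For
probability measures $P$ and $P'$ on $S$, write $P\preceq P'$ if
$P(U)\le P'(U)$ for all up-sets $U$. Strassen's theorem~\cite{Strassen}
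(see also Kamae, Krengel, and O'Brien~\cite{KKO}) states that
\begin{equation}\label{e:strassen}
 P\preceq P'\iff
 \text{there are random variables $X\le X'$ with laws $P$ and $P'$.}
\end{equation}

Take a second finite poset $A$ and a system $(P_\alpha:\alpha\in A)$ of
probability measures on $S$. The system is {\em stochastically monotone\/}
if $\alpha\le\beta$ implies $P_\alpha\preceq P_\beta$. It is
{\em realizably monotone\/} if one probability space carries random
variables $X_\alpha$ with laws $P_\alpha$ such that $\alpha\le\beta$
implies $X_\alpha\le X_\beta$ almost surely. We then call $(X_\alpha)$ a
{\em realization}. The second property implies the first. In the
terminology of Fill and Machida~\cite{FM}, {\em monotonicity
equivalence\/} holds for $(A,S)$ if the first always implies the second.

They, and independently Ross~\cite{Ross}, found that equivalence fails when
both posets are the four-element Boolean algebra. Here is an example on
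that poset which is a small instance of our main construction.

\begin{example}
Let $A=S=\{w,x_1,x_2,y\}$, where $w<x_i<y$ and $x_1,x_2$ are incomparable.
Listing masses in the order $w,x_1,x_2,y$, put
\begin{align*}
 P_w&=\tfrac14(1,1,1,1), & P_{x_1}&=\tfrac14(1,0,1,2),\\
 P_{x_2}&=\tfrac14(1,1,0,2), & P_y&=\tfrac14(0,1,1,2).
\end{align*}
The system is stochastically monotone. In a realization, $X_w=x_i$ would
force $X_{x_i}=y$, since $P_{x_i}$ has no mass at $x_i$. So $X_y=y$
whenever $X_w\ne w$, which happens with probability $3/4$. But
$P_y(\{y\})=1/2$.
\end{example}

Fill and Machida divide the connected posets $S$ into Classes B, Y, W,
and~Z. For every $S$ in Class B, Y, or~Z they find all $A$ for which
equivalence holds. Their classification settles the case $A=S$, in which a
system is a Markov transition matrix: equivalence holds exactly when the
cover graph of $S$ has no cycle. This case matters for perfect sampling,
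because the monotone algorithm of Propp and Wilson~\cite{PW} requires a
realization, whereas that of Fill~\cite{Fill} requires only stochastic
monotonicity. Later work treats Class~W~\cite{FM2} and continuous
time~\cite{DLM,Machida}. These papers quote the theorems of~\cite{FM}, and
we know of no other proof of the classification.

Our aim is to prove the classification briefly. The argument in~\cite{FM}
uses a series of lemmas on induced paths and cycles to locate special
subposets of $A$ and $S$. It gives a counterexample for each combination
and then extends each counterexample to all of $A$. Class~Y needs in
addition a characterization by forbidden subposets, a splitting lemma, and
an inductive construction of a measure lying between two families of
measures. We replace these steps by three observations, which are new as
far as we know.
\begin{enumerate}
\item[(1)] Any cycle in $S$ and any cycle in $A$, induced or not, yield a
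counterexample by a single formula.
\item[(2)] Consider the partitions of a connected $A$ into a connected
up-set and a connected down-set. If two of them cross, there is a
counterexample for Class~Y. If no two cross, they are the edges of a tree
in which $A$ embeds.
\item[(3)] The intermediate measure can be written in closed form.
\end{enumerate}
We keep several ingredients of~\cite{FM}, and we use the tree
representation of cross-free families from Edmonds and Giles~\cite{EG}.
Each is credited and proved where it appears.

Section~\ref{s:posets} fixes terminology and gives the one lemma behind
both counterexamples. Section~\ref{s:classes} defines the classes.
Section~\ref{s:B} treats Class~B and contains the whole proof for $A=S$.
Sections~\ref{s:Y} and~\ref{s:Z} treat Classes Y and~Z. The theorems carry
the same numbers as in~\cite{FM}.

\section{Posets and realizations}\label{s:posets}

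\subsection{Posets}

All posets are finite and nonempty, and subposets are always induced. Put
$\up x=\{s:s\ge x\}$ and $\down x=\{s:s\le x\}$. A {\em down-set\/} is the
complement of an up-set. An element $t$ {\em covers\/} $s$ if $s<t$ and
nothing lies strictly between them. The {\em cover graph\/} joins all such
pairs. A poset is {\em acyclic\/} if its cover graph has no cycle, and
{\em enlargeable\/} if it is isomorphic to a subposet of an acyclic poset.

A subset $K$ of a poset is {\em connected\/} if any two of its elements are
linked by a sequence in $K$ whose consecutive terms are comparable. For the
whole poset this means that the cover graph is connected. A {\em tree\/} is
a connected acyclic poset. If we choose an upper end for each edge of a
graph-theoretic tree, reachability along upward edges is a partial order
with that tree as its cover graph.

We write $\delta_s$ for the unit mass at $s$ and $\mu(s)$ for
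$\mu(\{s\})$. The relation $\preceq$ is used also for signed measures of
equal total mass. Note that $0\preceq\delta_t-\delta_s$ if and only if
$s\le t$.

\subsection{Rigidity of realizations}

The following is a version, for one set at a time, of
\cite[Lemma~4.9]{FM}.

\begin{lemma}\label{l:rigid}
Let $(X_\alpha)$ be a realization of $(P_\alpha)$, let $K\subseteq A$ be
connected, and let $U$ be an up-set or a down-set of $S$. If $P_\alpha(U)$
is the same for all $\alpha\in K$, then the events $\{X_\alpha\in U\}$,
$\alpha\in K$, coincide almost surely.
\end{lemma}

\begin{proof}
For two comparable indices in $K$, the events are almost surely nested and
have equal probability, so they coincide almost surely. Now use
connectedness.
\end{proof}

\section{The four classes}\label{s:classes}

Three kinds of four-element poset enter the classification. In a
{\em bowtie}, two incomparable elements both lie below two other
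incomparable elements. A {\em Y-poset\/} is given by $x_1,x_2<z<y$ with
$x_1,x_2$ incomparable, or by the reverse order. In a {\em W-poset}, one
element lies below, or above, three mutually incomparable elements.

A poset is in {\em Class\/}~B if it is not acyclic or has a bowtie as a
subposet. (Connectedness is assumed in~\cite{FM}, but we do not need it for
this class.) The remaining connected posets are the trees without a bowtie.
Such a tree is in {\em Class\/}~Y if it contains a Y-poset, in
{\em Class\/}~W if it contains a W-poset but no Y-poset, and in
{\em Class\/}~Z otherwise. A vertex of the cover graph together with three
of its neighbors forms a Y-poset or a W-poset. Hence the cover graph of a
poset in Class~Z is a path.

We shall prove that monotonicity equivalence holds
\begin{itemize}
\item for $S$ in Class~B, exactly when $A$ is acyclic
(Theorem~\ref{t:B});
\item for $S$ in Class~Y, exactly when $A$ is enlargeable
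(Theorem~\ref{t:Y});
\item for $S$ in Class~Z, whatever $A$ is (Theorem~\ref{t:Z}).
\end{itemize}
Class~W is not classified in~\cite{FM} or here.

\section{Monotonicity equivalence on Class B}\label{s:B}

This section proves the following two results.

\begin{theorem}\label{t:acyclic}
A stochastically monotone system indexed by an acyclic poset is realizably
monotone, on any state poset $S$.
\end{theorem}

\begin{theorem}\label{t:B}
For $S$ in Class~{\rm B}, the posets $A$ for which $(A,S)$ has monotonicity
equivalence are precisely the acyclic ones.
\end{theorem}

Every poset is either acyclic or in Class~B, so taking $A=S$ gives the
result for Markov chains.

\begin{theorem}\label{t:markov}
Every stochastically monotone transition matrix on a poset $S$ is
realizably monotone if and only if $S$ is acyclic.
\end{theorem}

\subsection{Acyclic index posets}

Here we follow~\cite{FM}, where the argument of~\cite{KKO} for chains is
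extended to forests.

\begin{proof}[Proof of Theorem~\ref{t:acyclic}]
For each edge of the cover graph of $A$, use~\eqref{e:strassen} to fix an
ordered coupling of the measures at its two ends. Choose a root in each
component and draw its variable from the prescribed law. Then work away
from the roots. At a vertex $\beta$ with parent $\alpha$, draw $X_\beta$
from its conditional law given $X_\alpha$ under the coupling for that edge.
Every variable has the right law. The order is respected along every edge,
and so, by transitivity, for every comparable pair.
\end{proof}

\subsection{Six measures on a cycle}

Let $S$ be in Class~B. Some subposet of $S$, either $S$ itself or a bowtie,
has a cycle in its cover graph. Let $C$ be the vertex set of that cycle,
$y$ a maximal element of $C$, and $x_1,x_2$ the neighbors of $y$ on the
cycle. In the subposet $y$ covers both $x_1$ and $x_2$. Therefore
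\begin{equation}\label{e:cover}
 x_2\not\le x_1
 \qquad\text{and}\qquad
 \{s\in C: x_1\le s\le y\}=\{x_1,y\}.
\end{equation}

Call a vertex of the cycle a {\em peak\/} if it is above both of its
neighbors on the cycle, and a {\em valley\/} if it is below both. Put
\[
 m=\sum_{s\in C}\delta_s,\qquad
 g=\sum_{\text{peaks }s}\delta_s-\sum_{\text{valleys }s}\delta_s,\qquad
 v_i=\delta_y-\delta_{x_i}\quad(i=1,2).
\]
Go around the cycle in the direction in which $x_i$ is followed by $y$, and
add up $\delta_t-\delta_s$ over the ascending steps $s\to t$. The sum
telescopes to $g$. Every term is $\succeq0$, and one of them is $v_i$. Thus
\begin{equation}\label{e:vg}
 0\preceq v_i\preceq g\qquad(i=1,2).
\end{equation}

Our six measures are
\[
 \mu_\bot=m-g,\quad
 \mu_0=m,\quad
 \mu_*=m+v_1+v_2-g,\quad
 \mu_i=m+v_i,\quad
 \mu_\top=m+g,
\]
where $i=1,2$. Each has total mass $|C|$. They are nonnegative because
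$|g(s)|\le1$ for all $s$ and $g(x_i)\le0$. By~\eqref{e:vg},
\begin{equation}\label{e:order}
 \mu_\bot\ \preceq\ \mu_0,\,\mu_*\ \preceq\ \mu_1,\,\mu_2\ \preceq\ \mu_\top,
\end{equation}
meaning that each measure is smaller than all those in later groups.
Finally, $C\cap\up y=\{y\}$ and $m(y)=g(y)=v_i(y)=1$, so
\begin{equation}\label{e:two}
 \mu_*(\up y)=\mu_1(\up y)=\mu_2(\up y)=\mu_\top(\up y)=2.
\end{equation}

\subsection{Proof of Theorem~\ref{t:B}}

\begin{proof}
By Theorem~\ref{t:acyclic}, we need only give a counterexample when the
cover graph of $A$ has a cycle. Let $a$ be minimal among the vertices of
this cycle. Its neighbors $b_1,b_2$ on the cycle both cover it. The
vertices of the cycle other than $a$ form a connected set $K$ that contains
$b_1$ and $b_2$ and is disjoint from $\down a$. Define
\[
 |C|\,P_\alpha=
 \begin{cases}
  \mu_\bot & \text{if $\alpha<a$,}\\
  \mu_0    & \text{if $\alpha=a$,}\\
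  \mu_*    & \text{if $\alpha$ is incomparable with $a$,}\\
  \mu_i    & \text{if $\alpha=b_i$ \ $(i=1,2)$,}\\
  \mu_\top & \text{for all other $\alpha>a$.}
 \end{cases}
\]

To check stochastic monotonicity, let $\alpha<\beta$. If $\alpha<a$, then
$\alpha$ receives $\mu_\bot$. If $\alpha>a$, then $\beta$ is above $a$
without covering it, and so receives $\mu_\top$. If $\alpha=a$, then
$\beta>a$. If $\alpha$ is incomparable with $a$, then $\beta$ is
incomparable with $a$ or above it. In each case \eqref{e:order} gives
$P_\alpha\preceq P_\beta$.

Suppose that $(X_\alpha)$ is a realization. The event $\{X_a=x_1\}$ has
probability $1/|C|$. Almost surely on this event, Lemma~\ref{l:rigid} gives
the following three conclusions in turn.
\begin{enumerate}
\item[(i)] The measures $\mu_0$ and $\mu_1$ agree on $\down y$, so
$X_{b_1}\le y$. Also $X_{b_1}\ge X_a=x_1$. Since $\mu_1$ is carried by
$C\setminus\{x_1\}$, it follows from~\eqref{e:cover} that $X_{b_1}=y$.
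\item[(ii)] By~\eqref{e:two}, $P_\alpha(\up y)$ is constant on $K$. So
$X_{b_2}\ge y>x_2$.
\item[(iii)] The measures $\mu_0$ and $\mu_2$ agree on $\up x_2$. So
$X_a\ge x_2$.
\end{enumerate}
Thus $x_1\ge x_2$, contrary to~\eqref{e:cover}.
\end{proof}

\section{Monotonicity equivalence on Class Y}\label{s:Y}

Our next goal is the classification for Class~Y.

\begin{theorem}\label{t:Y}
For $S$ in Class~{\rm Y}, the posets $A$ for which $(A,S)$ has monotonicity
equivalence are precisely the enlargeable ones.
\end{theorem}

As in~\cite{FM}, sufficiency comes from extending the system to an acyclic
index poset. The tool is the following result,
\cite[Proposition~5.2]{FM}, which we prove anew in Section~\ref{s:tree}.
Necessity rests on Section~\ref{s:bonds}.

\begin{proposition}\label{p:insert}
Let $S$ be a tree with no bowtie. Let $\Lc$ and $\Mc$ be nonempty finite
sets of probability measures on $S$ such that $P\preceq P'$ for all
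$P\in\Lc$ and $P'\in\Mc$. Then some probability measure $Q$ satisfies
$P\preceq Q\preceq P'$ for all $P\in\Lc$ and $P'\in\Mc$.
\end{proposition}

\subsection{Measures on a tree}\label{s:tree}

Let $T$ be a tree and $e$ an edge of its cover graph, with lower end $e^-$
and upper end $e^+$. Deleting $e$ leaves two components. The one containing
$e^+$ is an up-set, which we call $U_e$. The signed measure
$\delta_{e^+}-\delta_{e^-}$ gives mass $1$ to $U_e$ and mass $0$ to $U_f$
for every edge $f\ne e$. These $|T|-1$ measures are therefore a basis for
the signed measures $\nu$ of total mass zero, and
\begin{equation}\label{e:basis}
 \nu=\sum_e\nu(U_e)\,(\delta_{e^+}-\delta_{e^-}).
\end{equation}
Up to taking complements, the numbers $P(U_e)$ are the values of the
distribution function used in~\cite{FM}, and part~(a) below is Lemma~5.5
there. For rooted trees, such coordinates are also familiar in domain
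theory~\cite{JT,Chen}.

\begin{lemma}\label{l:tree}
Let $T$ be a tree.
\begin{enumerate}
\item[\rm(a)] Probability measures on $T$ satisfy $P\preceq P'$ if and only
if $P(U_e)\le P'(U_e)$ for every edge $e$.
\item[\rm(b)] Elements of $T$ satisfy $s\le t$ if and only if every $U_e$
containing $s$ contains $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), necessity holds because each $U_e$ is an up-set. Sufficiency
follows from~\eqref{e:basis} with $\nu=P'-P$. Part (b) is the case
$P=\delta_s$, $P'=\delta_t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:insert}]
Let $D$ be the down-set of all $s$ for which some $t\ge s$ is covered by at
least two elements. An element outside $D$ is covered by at most one
element. An element $s\in D$ covers at most one element, since two elements
covered by $s$ and two elements covering $t$ would form a bowtie. Put
\[
 q_e=\begin{cases}
  \min\{P'(U_e):P'\in\Mc\} & \text{if $e^+\in D$,}\\
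  \max\{P(U_e):P\in\Lc\}   & \text{if $e^+\notin D$.}
 \end{cases}
\]
Then $P(U_e)\le q_e\le P'(U_e)$ for all $P\in\Lc$ and $P'\in\Mc$. Let $Q$
be the signed measure of total mass $1$ with $Q(U_e)=q_e$ for all $e$; it
exists by the basis property above. By Lemma~\ref{l:tree}(a), it remains
only to show that $Q$ is nonnegative.

For any probability measure $R$ and any $s\in S$, \eqref{e:basis} gives
\[
 Q(s)-R(s)=\sum_{e:\,e^+=s}\bigl(q_e-R(U_e)\bigr)
          +\sum_{e:\,e^-=s}\bigl(R(U_e)-q_e\bigr).
\]
If $s\in D$, the first sum has at most one term, and we can choose
$R\in\Mc$ to make that sum zero. The second sum is then nonnegative. If
$s\notin D$, the second sum has at most one term, and its edge has
$e^+\notin D$. So we can choose $R\in\Lc$ to make that sum zero, and the
first sum is then nonnegative. In both cases $Q(s)\ge R(s)\ge0$.
\end{proof}

\subsection{Crossing bonds}\label{s:bonds}

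In this subsection $A$ is connected. A {\em bond\/} is an up-set $H$ of $A$
such that both $H$ and $A\setminus H$ are nonempty and connected. (These
correspond to the directed bonds of the Hasse diagram, in the language of
digraphs.) Two bonds $H_1,H_2$ {\em cross\/} if the four sets
\[
 H_1\cap H_2,\qquad H_1\setminus H_2,\qquad H_2\setminus H_1,\qquad
 A\setminus(H_1\cup H_2)
\]
are all nonempty.

The four measures in the next proof come from \cite[Example~5.7]{FM}.
Placing them by means of two bonds makes the separate constructions of
\cite[Examples~5.8--5.10]{FM} unnecessary.

\begin{lemma}\label{l:cross}
If $S$ contains a Y-poset and two bonds of $A$ cross, then monotonicity
equivalence fails for $(A,S)$.
\end{lemma}

\begin{proof}
Reversing the orders of both $A$ and $S$ preserves both kinds of
monotonicity and replaces each bond by its complement. So we may assume
that $S$ contains $x_1,x_2<z<y$ with $x_1,x_2$ incomparable. Let $H_1,H_2$
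be crossing bonds. With $\unif$ denoting the uniform distribution, put
\[
 P_\alpha=\begin{cases}
  \unif\{x_1,x_2\} & \text{if $\alpha\notin H_1\cup H_2$,}\\
  \unif\{y,x_2\}   & \text{if $\alpha\in H_1\setminus H_2$,}\\
  \unif\{x_1,y\}   & \text{if $\alpha\in H_2\setminus H_1$,}\\
  \unif\{z,y\}     & \text{if $\alpha\in H_1\cap H_2$.}
 \end{cases}
\]
Entering either up-set $H_i$ moves one atom upward, so the system is
stochastically monotone.

The sets $A\setminus H_2$, $H_1\cup H_2$, and $A\setminus H_1$ are
connected. On them, respectively, $P_\alpha(\up x_1)$, $P_\alpha(\up y)$,
and $P_\alpha(\up x_2)$ are identically $1/2$. Choose
$a\notin H_1\cup H_2$, $b_1\in H_1\setminus H_2$, and
$b_2\in H_2\setminus H_1$. In a realization, Lemma~\ref{l:rigid} applied to
the three sets would give
\[
 \{X_a=x_1\}=\{X_{b_1}=y\}=\{X_{b_2}=y\}=\{X_a=x_2\}
 \quad\text{almost surely.}
\]
But the first and last events are disjoint and have probability $1/2$.
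\end{proof}

The second paragraph of the next proof is the standard representation of a
cross-free family by a directed tree~\cite{EG}; see also
Buneman~\cite{Buneman}.

\begin{lemma}\label{l:embed}
If no two bonds of $A$ cross, then $A$ is enlargeable.
\end{lemma}

\begin{proof}
We first show that the bonds determine the order:
\begin{equation}\label{e:separate}
 \alpha\le\beta\iff\text{every bond containing $\alpha$ contains $\beta$.}
\end{equation}
The forward implication holds because bonds are up-sets. Suppose that
$\alpha\not\le\beta$, and let $L$ be the connected component of $\beta$ in
the down-set $A\setminus\up\alpha$. Then $L$ is a down-set. Its complement
consists of the connected set $\up\alpha$ and the other components of
$A\setminus\up\alpha$. Since $A$ is connected, each of these components has
an element comparable with an element of $\up\alpha$. Hence $A\setminus L$
is a bond, and it contains $\alpha$ but not $\beta$.

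Fix $r\in A$. For each bond $H$, let $H^\circ$ be whichever of $H$ and
$A\setminus H$ omits $r$. Different bonds give different sets, because in a
connected poset the complement of a bond is not an up-set. Since bonds do
not cross, any two of the sets $H^\circ$ are disjoint or nested. Let $T$
consist of these sets and $A$. Join each $H^\circ$ by an edge $e(H)$ to the
smallest member of $T$ that strictly contains it. The resulting graph is a
tree, in which $e(H)$ separates the members contained in $H^\circ$ from the
others. Order $T$ by making $H^\circ$ the upper end of $e(H)$ if
$H^\circ=H$, and the lower end otherwise.

Let $\phi(\alpha)$ be the smallest member of $T$, under inclusion, that
contains $\alpha$. Then $\phi(\alpha)\subseteq H^\circ$ exactly when
$\alpha\in H^\circ$. Therefore $\phi(\alpha)\in U_{e(H)}$ exactly when
$\alpha\in H$. By Lemma~\ref{l:tree}(b) and~\eqref{e:separate}, we have
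$\phi(\alpha)\le\phi(\beta)$ in $T$ if and only if $\alpha\le\beta$. So
$\phi$ is an isomorphism from $A$ onto a subposet of $T$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:Y}}

\begin{proof}
Suppose that equivalence holds for $(A,S)$. It then holds for each
component of $A$, since a system on one component can be extended by a
fixed measure on the others. By Lemmas~\ref{l:cross} and~\ref{l:embed},
each component is enlargeable. Taking the disjoint union of the
enlargements shows that $A$ is enlargeable.

Conversely, let $A$ be a subposet of an acyclic poset $T$. Discard every
$t\in T$ for which there are no $\alpha,\beta\in A$ with
$\alpha\le t\le\beta$. Anything between two remaining elements also
remains, so no new covering pairs arise and $T$ is still acyclic. We extend
a given stochastically monotone system from $A$ to $T$, one element $t$ at
a time. Let $\Lc$ and $\Mc$ be the sets of measures already assigned below
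$t$ and above $t$, respectively. Both are nonempty, and every member of
$\Lc$ is stochastically smaller than every member of $\Mc$.
Proposition~\ref{p:insert} supplies a measure $P_t$ that keeps the system
stochastically monotone. By Theorem~\ref{t:acyclic}, the final system on
$T$ has a realization, which we restrict to $A$.
\end{proof}

\begin{remark}
The proof also shows that a connected poset is enlargeable if and only if
no two of its bonds cross. This criterion takes the place of the list of
forbidden subposets in \cite[Proposition~5.11]{FM}, which we neither use
nor reprove.
\end{remark}

\section{Measures on a path}\label{s:Z}

It remains to treat Class~Z. The coupling is the inverse probability
transform of \cite[Section~6]{FM}, and Lemma~\ref{l:tree} shows at once
that it is monotone.

\begin{theorem}\label{t:Z}
If $S$ is in Class~{\rm Z}, then $(A,S)$ has monotonicity equivalence for
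every poset $A$.
\end{theorem}

\begin{proof}
List the elements of $S$ as $s_1,\dots,s_n$ along its cover graph, which is
a path. Let $(P_\alpha)$ be stochastically monotone, and take $[0,1)$ with
Lebesgue measure as the probability space. For each $\alpha$, cut $[0,1)$
into consecutive half-open intervals of lengths
$P_\alpha(s_1),\dots,P_\alpha(s_n)$, and put $X_\alpha=s_k$ on the $k$th
interval.

Each $U_e$ is an initial or a final segment of the list. Accordingly, the
event $\{X_\alpha\in U_e\}$ is $[0,P_\alpha(U_e))$ for all $\alpha$, or
$[1-P_\alpha(U_e),1)$ for all $\alpha$. In either case $\alpha\le\beta$
implies $\{X_\alpha\in U_e\}\subseteq\{X_\beta\in U_e\}$. By
Lemma~\ref{l:tree}(b), $X_\alpha\le X_\beta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Buneman} Buneman, P. (1971).
The recovery of trees from measures of dissimilarity.
In {\em Mathematics in the Archaeological and Historical Sciences\/}
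387--395. Edinburgh University Press.

\bibitem{Chen} Chen, Y. (2026).
A note on probabilistic powerdomains, RB-domains, and bc-domains.
Preprint, arXiv:2607.04076.

\bibitem{DLM} Dai Pra, P., Louis, P.-Y., and Minelli, I.~G. (2010).
Realizable monotonicity for continuous-time Markov processes.
{\em Stochastic Process.\ Appl.\/} {\bf 120} 959--982.

\bibitem{EG} Edmonds, J. and Giles, R. (1977).
A min-max relation for submodular functions on graphs.
{\em Ann.\ Discrete Math.\/} {\bf 1} 185--204.

\bibitem{Fill} Fill, J.~A. (1998).
An interruptible algorithm for perfect sampling via Markov chains.
{\em Ann.\ Appl.\ Probab.\/} {\bf 8} 131--162.

\bibitem{FM} Fill, J.~A. and Machida, M. (2001).
Stochastic monotonicity and realizable monotonicity.
{\em Ann.\ Probab.\/} {\bf 29} 938--978. arXiv:math/0005267.

\bibitem{FM2} Fill, J.~A. and Machida, M. (2002).
Realizable monotonicity and inverse probability transform.
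In {\em Distributions with Given Marginals and Statistical Modelling.\/}
Kluwer, Dordrecht. arXiv:math/0010026.

\bibitem{JT} Jung, A. and Tix, R. (1998).
The troublesome probabilistic powerdomain.
{\em Electron.\ Notes Theor.\ Comput.\ Sci.\/} {\bf 13} 70--91.

\bibitem{KKO} Kamae, T., Krengel, U., and O'Brien, G.~L. (1977).
Stochastic inequalities on partially ordered spaces.
{\em Ann.\ Probab.\/} {\bf 5} 899--912.

\bibitem{Machida} Machida, M. (2024).
A complete characterization of monotonicity equivalence for
continuous-time Markov processes. Preprint, arXiv:2408.10840.

\bibitem{PW} Propp, J.~G. and Wilson, D.~B. (1996).
Exact sampling with coupled Markov chains and applications to statistical
mechanics. {\em Random Structures Algorithms\/} {\bf 9} 223--252.

\bibitem{Ross} Ross, D.~A. (1993).
A coherence theorem for ordered families of probability measures on a
partially ordered space. Unpublished manuscript, as reported in~\cite{FM}.

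\bibitem{Strassen} Strassen, V. (1965).
The existence of probability measures with given marginals.
{\em Ann.\ Math.\ Statist.\/} {\bf 36} 423--439.

\end{thebibliography}

\end{document}
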